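# Contact waves of arbitrary strength are stable for the compressible Navier–Stokes equations in dimensions one, two and three

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that viscous contact waves of an ideal polytropic gas are asymptotically stable in $\mathbb R^d$, $d=1,2,3$, for every ratio of the end temperatures and every adiabatic exponent, provided the initial layer is wide enough. Perturbations are small in a Sobolev norm and satisfy no $L^1$ or mass condition. The result in $\mathbb R^2$ is new even for weak waves. In $\mathbb R^3$ we reach the endpoint decay rate $t^{-1/4}$.

## 1. Introduction

Consider
$$\rho_t+\operatorname{div}(\rho u)=0,\qquad \rho Du+\nabla p=\mu\Delta u+(\nu-\mu)\nabla\operatorname{div}u,\qquad c_v\rho D\theta+p\operatorname{div}u=\kappa\Delta\theta+Q. \tag{1.1}$$
Here $D=\partial_t+u\cdot\nabla$, $p=\rho\theta$ and $Q=\frac\mu2|\nabla u+\nabla u^\top|^2+(\nu-2\mu)(\operatorname{div}u)^2$. The constants $\mu,\nu,\kappa>0$ and $\gamma>1$ are arbitrary. We set $c_v=1/(\gamma-1)$, $c_p=\gamma c_v$ and $a=\kappa/c_p$.

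A contact discontinuity joins two states at rest with equal pressure and temperatures $\theta_-\ne\theta_+$. We choose units in which this pressure and the gas constant equal $1$. The *viscous contact wave* is
$$\tilde\rho=\varrho(x_1/\sqrt t),\qquad \tilde\theta=1/\tilde\rho,\qquad \tilde u=a\,\partial_1\tilde\theta,$$
where $\tilde\rho_t=a\,\partial_1^2\log\tilde\rho$ and $\varrho(\pm\infty)=1/\theta_\pm$. It solves (1.1) up to errors that vanish as $t\to\infty$.

### Previous results

In one dimension, after the work of Liu and Xin [LX] on artificial viscosity, stability was proved in [HMX, HXY, HLM]. Huang and Wang [HW] allowed large perturbations, and Li and Liu [LL1] obtained the optimal rate for them. All these results require $|\theta_+-\theta_-|$ to be small. Hong [Ho] treats $\gamma$ close to $1$.

The preprint [Z] announces a one-dimensional result for strong waves. Its Lemma 4.1 rests on a bound $\|(\log\Theta)_x\|_{L^2}^2\le Ct^{-2/3}$ for a diffusive front $\Theta$, whereas this quantity has exact order $t^{-1/2}$ for the self-similar front. We could not verify that argument and do not use it.

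In several dimensions, [DHLX] treats $\mathbb R\times\mathbb T^2$. In $\mathbb R^3$, Huang, Li, Wu and Xu [HLWX] prove stability under small $H^4$ perturbations, with the rate $t^{-1/4+C\sqrt{|\theta_+-\theta_-|}}$. Li and Liu [LL3] allow large planar backgrounds and rougher data, with the rate $t^{-1/20}$. These results also require small strength. We know of no result in $\mathbb R^2$.

### New results

For $d\ge2$ the error of the profile is not square integrable. As in [HLWX], we therefore perturb the exact planar solution issued from the profile.

**Theorem 1.** *Let $d\in\{2,3\}$ and let $\theta_-\neq\theta_+$ be any positive numbers. There is $t_*$ such that the following holds for every $t_0\ge t_*$.*

*(a) The planar solution $(\bar\rho,\bar ue_1,\bar\theta)$ of (1.1) that equals $(\tilde\rho,\tilde ue_1,\tilde\theta-\tilde u^2/2c_v)$ at time $t_0$ is global, and $\|(\bar\rho-\tilde\rho,\bar u-\tilde u,\bar\theta-\tilde\theta)(t)\|_{L^\infty}\le Ct^{-3/4}$.*

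*(b) There are $\varepsilon_0,C>0$ such that every perturbation of these data with $H^4(\mathbb R^d)$ norm $\varepsilon\le\varepsilon_0$ generates a unique global strong solution. Put $(\phi,\psi,\zeta,q)=(\rho-\bar\rho,u-\bar ue_1,\theta-\bar\theta,p-\bar p)$. Then for $t\ge t_0$,*
$$\|(q,\psi,\nabla\zeta)\|_{L^2}+t^{1/2}\|\nabla(q,\psi,\nabla\zeta)\|_{H^2}+t^{-1/2}\|\zeta\|_{L^2}\le C\varepsilon . \tag{1.2}$$
*Moreover $t^{(d-2)/4}\|(\phi,\psi,\zeta)(t)\|_{L^\infty}$ is at most $C\varepsilon$ and tends to $0$ as $t\to\infty$. If $d=3$, then also $\|(q,\psi)(t)\|_{L^\infty}\le C\varepsilon t^{-1/2}$.*

In one dimension we use the mass coordinate and the specific volume $v=1/\rho$. The wave then reads $(v,u,\theta)=(\Theta,U,\Theta)$; see §2.

**Theorem 2.** *Let $d=1$ and let $\theta_-\ne\theta_+$ be any positive numbers. There are $t_*,\varepsilon_0,C>0$ with the following property. If $t_0\ge t_*$ and $\mathsf U=(v-\Theta,u-U,\theta-\Theta)$ satisfies $\|\mathsf U(t_0)\|_{H^1}\le\varepsilon_0$, then the solution is global,*
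$$\sup_{t\ge t_0}\|\mathsf U(t)\|_{H^1}\le C\big(\|\mathsf U(t_0)\|_{H^1}+t_0^{-1/4}\big),\qquad \lim_{t\to\infty}\|\mathsf U(t)\|_{L^\infty}=0 .$$

**Remarks.**

1. The condition $t_0\ge t_*$ says that the layer is wide. It does not restrict the jump. A strong profile is an approximate solution only in this regime, and wide profiles play the same role for strong rarefaction waves [MNh]. For weak waves Theorem 1 holds with $t_0=1$ (Remark 3.2), which is the background of [HLWX].
2. The exponent $(d-2)/4$ is the one predicted by scaling: a velocity of size $t^{-d/4}$ acts for a time $t$ on a temperature gradient of size $t^{-1/2}$. Thus $d=2$ is critical, and no loss of a power of $t$ can be afforded there. We do not prove matching lower bounds.
3. Our constants depend on $\theta_\pm$, and in Theorem 1 also on $t_0$. We do not treat large perturbations or tangential shear.

### Method

Energy estimates leave terms of the form $t^{-1}\int_{|x_1|\lesssim\sqrt t}|f|^2$, with a coefficient proportional to the strength. Earlier work uses the smallness of this coefficient. We instead bound the time integral of these terms *before* making the main energy estimate, by three mechanisms.

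* **Sound.** A monotone density refracts sound in one direction. This gives a Rellich–Morawetz identity with a definite sign at any strength.
* **Entropy.** The linearized diffusion equation has a solution bounded between positive constants. This gives a Lyapunov functional at any strength.
* **Vorticity.** At transverse frequency $k$, incompressibility bounds the remaining coupling by $|k|t^{-1/2}$. Its integral up to the viscous time $|k|^{-2}$ is bounded uniformly in $k$.

Several tools are borrowed. The link between contact waves and the low Mach limit is in [HWW]. The effective velocity is from [A], and the use of $\operatorname{curl}(\rho w)$ is from [MS]. Characteristic weights go back to [G], compensating functionals to [K], and entropies relative to a positive solution are used as in [MMP]. Lemma 2.2(ii) is a variant of the weighted inequality of [HLM]. The weight $t^{-1}$ on the temperature appears in [HLWX, LL3], and [LL3] also separates transverse frequencies.

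## 2. Preliminaries

We write $\|\cdot\|$ for the $L^2$ norm in space and $\|\cdot\|_r$ for the $L^r$ norm. Put
$$y=x_1/\sqrt t,\qquad g=(1+y^2)^{-2},\qquad \beta=g+t^{-1/4},\qquad \ell(f)=t^{-1}\int g|f|^2dx .$$
Other notation is local to §3, to §§4–6, or to §7.

**Local theory.** We use the following standard facts [MN, K]. Around a smooth reference state whose error lies in all Sobolev spaces, $H^s$ data give a unique local solution. The perturbation lies in $C_tH^s$, and its velocity and temperature lie in $L^2_tH^{s+1}$. Here $s\ge s_0$, with $s_0=1$ in one-dimensional mass coordinates and $s_0=3$ for $d=2,3$. The solution continues while $\rho,\theta$ stay between positive constants and the $H^{s_0}$ norm stays bounded. On a fixed time interval, small data and a small error give a proportionally small solution.

**The profile.** For any distinct $F_\pm>0$, the equation $a(\log F)''+\frac y2F'=0$ has a unique positive solution with $F(\pm\infty)=F_\pm$ [vDP]. The function $G=F'/F$ satisfies $aG'=-\frac y2FG$. Hence $F'$ never vanishes, and all derivatives of $F$ have Gaussian decay.

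The mass coordinate of the wave is $m=\sqrt t\,(y\varrho+2a\varrho'/\varrho)$. In this coordinate $\tilde\theta=\Theta(m/\sqrt t)$, $\tilde u=U=a\Theta_m/\Theta$ and $\Theta_t=U_m$. So $\varrho$ and $\Theta$ are both profiles of the above type.

**Lemma 2.1.** *For each such profile $F$ there is $N(y)$, with $c\le N\le C$ and $N'$ of Gaussian decay, such that $(FN)_t=a\,\partial_1^2N$. If $(Fh)_t-a\Delta h=S$ and $f=h/N$, then*
$$FNf_t=aN\Delta f+2a\,\partial_1N\,\partial_1f+S,\qquad \frac d{dt}\int FNf^2+2a\int N|\nabla f|^2=2\int Sf. \tag{2.1}$$

*Proof.* Solve $aN'=J-\frac y2FN$ and $J'=\frac12FN$ with $N(0)=1$, $J(0)=0$. Then $aN''+\frac y2(FN)'=0$, which is the required equation. At a first positive zero of $N$ we would have $aN'=J>0$, which is impossible. The negative half-line is analogous, so $N>0$.

The equation gives $a(N'/G)'=-\frac y2FN$, and therefore $|N'(y)|\le Cy^2|G(y)|\max_{[0,y]}N$. By Gronwall's inequality $N$ is bounded and $N'$ has Gaussian decay. If $N$ tended to $0$ at either end, so would $J$. This contradicts $J(0)=0$ and $J'>0$.

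The first identity in (2.1) follows by substitution. In the second, the term $a\int\partial_1^2N\,f^2$ cancels $a\int\partial_1N\,\partial_1(f^2)$. ∎

**Lemma 2.2.** *For $f\in H^1(\mathbb R^d)$ and $\eta>0$:*

*(i) $\ell(f)\le\eta\|\partial_1f\|^2+C_\eta t^{-1}\int|\varrho'(y)||f|^2$;*

*(ii) $\int g_t|f|^2\ge\frac14\ell(f)-\|\partial_1f\|^2$.*

*Proof.* (i) On $|y|\le R$ use $g\le C_R|\varrho'|$. On $|y|>R$ use $|f(y)|^2\le2\int_0^1|f|^2dy+2(1+|y|)\int|f_y|^2dy$, and note that $\int_{|y|>R}(1+|y|)g\,dy\to0$.

(ii) Since $g_t=g/2t-\partial_1(yg)/2\sqrt t$, the left side equals $\frac12\ell(f)+t^{-1/2}\int yg\,f\cdot\partial_1f$. Now use $|y|g\le\sqrt g$. ∎

**Bookkeeping.** In §§4–7 we work on an interval $[T,T^*]$ with a data size $E_0$, a bootstrap norm $X\ge\sqrt{E_0}$ and a small parameter $\delta\ge X$. Constants do not depend on $T$, $T^*$ or the perturbation. Let $\|f\|_*$ be the $L^2$ norm on $[T,T^*]\times\mathbb R^d$.

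* A function $f$ is **negligible** if $\|f\|_*\le C\delta X$.
* A number $\mathcal Q$ is **controlled** if $|\mathcal Q|\le C_\eta E_0+(\eta+C_\eta\delta)X^2$ for every $\eta>0$. A function $f$ is controlled if $\|f\|_*^2$ is.

Negligible functions are controlled. If $\mathcal Q\ge0$ is controlled, so is $X\sqrt{\mathcal Q}$. Hence $\iint|f_1f_2|$ is controlled whenever $f_1$ is controlled and $\|f_2\|_*\le CX$. Finally, *if $X^2$ is controlled, then $X^2\le CE_0$ for small $\delta$.*

## 3. The planar solution

Write $\bar D=\partial_t+\bar u\partial_1$.

**Proposition 3.1.** *For large $t_0$, the solution in Theorem 1(a) is global, $\bar\rho$ and $\bar\theta$ stay between positive constants, and*
$$|\partial_1^j(\bar\rho-\tilde\rho,\bar u-\tilde u,\bar\theta-\tilde\theta)|\le Ct^{-3/4-j/2}\qquad(0\le j\le6), \tag{3.1}$$
$$|\bar D\bar u|\le C\beta t^{-3/2}+Ct^{-5/4}\mathbf 1_{|x_1|\ge c_0t}+t^{-1}\varpi . \tag{3.2}$$
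*Here $c_0>0$, and the numbers $\alpha_n^2=\sup_\Gamma\int_{2^n}^{2^{n+1}}\varpi(t,\Gamma(t))^2dt$, for $2^n\ge2t_0$, are summable. The supremum is over particle paths $\dot\Gamma=\bar u$.*

*Proof.* In this proof $x$ is the mass coordinate and $y=x/\sqrt t$.

**Step 1. Potentials.** Let $\mathbf Y_x=(v,u,\theta+u^2/2c_v)$. The first component of $\mathbf Y$ is the Eulerian position. The equations are the $x$-derivative of
$$\mathcal S(\mathbf Y):=\mathbf Y_t+\Big(-u,\ \ p-1-\frac{\nu u_x}v,\ \ \frac1{c_v}\Big(pu-\frac{\kappa\theta_x+\nu uu_x}v\Big)\Big)=0 .$$
Let $\xi(t,\cdot)$ be the inverse of $m(t,\cdot)$, and put $Y^0=(\xi,a\log\Theta,\xi)$. Our data are $\mathbf Y(t_0)=Y^0(t_0)$. Direct substitution gives
$$\mathcal S(Y^0)=(0,\ t^{-1}r_0(y),\ t^{-3/2}r_1(y)),$$
where $r_0,r_1$ and their derivatives have Gaussian decay.

For $Y=(\Phi,\Psi,H)$ put $\Pi=H-\Phi$, and define
$$\mathsf A(\Theta)Y=(-\Psi,\Pi/\Theta,(\gamma-1)\Psi),\qquad \mathsf B(\Theta)=\Theta^{-1}\operatorname{diag}(0,\nu,\gamma a).$$
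The linearization of $\mathcal S$ at $Y^0$ is $\partial_t+\mathsf A\partial_x-\mathsf B\partial_x^2$, plus terms in $Y_x$ and $Y_{xx}$ whose coefficients are bounded by $t^{-1/2}$ times a Gaussian in $y$.

**Step 2. The radiated sound.** The $L^2$ norm of $t^{-1}r_0$ is not integrable in time, so we remove this term. Put $c_\pm=\sqrt{\gamma/\theta_\pm}$. Choose a constant $K$ and a function $b(y)$ with
$$b'=-\Theta r_0,\qquad b(\pm\infty)=\pm\gamma K/c_\pm .$$
Set $e(y)=(-b/\gamma,\,K,\,(\gamma-1)b/\gamma)$ and $e_\pm=e(\pm\infty)$. Then
$$\mathsf A(\Theta)e'=(0,-r_0,0),\qquad \mathsf A(\theta_\pm)e_\pm=\pm c_\pm e_\pm .$$
Let $\sigma_\pm=(\nu+(\gamma-1)a)/2\theta_\pm$. The left eigenvector $Y\mapsto\Pi\pm c_\pm\theta_\pm\Psi$ annihilates $(\mathsf B(\theta_\pm)-\sigma_\pm)e_\pm$. So this vector equals $(\mathsf A(\theta_\pm)\mp c_\pm)n_\pm$ for some $n_\pm$.

Let $F^\pm$ solve $F_t\pm c_\pm F_x=\sigma_\pm F_{xx}$, with initial value $|x/c_\pm|^{-1/2}\mathbf 1_{\pm x<0}$ at $t=0$. The heat kernel formula gives $F^\pm=t^{-1/4}f_\pm(s)$, where $s=(t\mp x/c_\pm)/\sqrt t$. Here $|f_\pm^{(j)}|\le C_j(1+|s|)^{-1/2-j}$. Also $f_\pm=s^{-1/2}+O(s^{-5/2})$ at $+\infty$, and $f_\pm$ has Gaussian decay at $-\infty$. Hence
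$$\|\partial_x^jF^\pm\|_\infty\le Ct^{-1/4-j/2},\qquad \|\partial_x^{j+1}F^\pm\|\le Ct^{-(j+1)/2}\qquad(j\ge0).$$
On $|x|\le c_*t$, where $c_*=\frac12\min c_\pm$, we also have
$$|\partial_t^i\partial_x^jF^\pm|\le Ct^{-1/2-i-j},\qquad |F^\pm-t^{-1/2}|\le Ct^{-1}(1+|y|). \tag{3.3}$$

Take smooth $\chi_\pm(y)$ with $\chi_++\chi_-=1$ and $\chi_\pm=1$ for $\pm y\ge1$. Define
$$Y^1=\sum_\pm\chi_\pm(y)\big(F^\pm e(y)+F^\pm_xn_\pm\big).$$
We claim that
$$\|\partial_x^j\mathcal S(Y^0+Y^1)\|\le C_jt^{-5/4-j/2}. \tag{3.4}$$
There are four kinds of terms.

* When $\mathsf A\partial_x$ falls on $e$, it cancels $t^{-1}r_0$, up to $t^{-3/2}$ times a Gaussian.
* Every other linear term with a localized factor is bounded by $t^{-3/2}$ times a Gaussian, by (3.3) and $\chi_+'+\chi_-'=0$. This includes the error from replacing $\Theta,e$ by $\theta_\pm,e_\pm$ on the support of $\chi_\pm$. For $|x|\ge c_*t$ such factors are exponentially small in $t$.
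* The constant-coefficient terms leave $O(F^\pm_{xxx})$, by the choice of $\sigma_\pm$ and $n_\pm$.
* The quadratic terms have $L^2$ norm at most $Ct^{-3/4}t^{-1/2}$.

Each derivative gains $t^{-1/2}$. This proves (3.4).

**Step 3. The perturbation.** Let $Y=\mathbf Y-Y^0-Y^1=(\Phi,\Psi,H)$ and $Y_k=t^{k/2}\partial_x^kY$. Define
$$D_k=\|Y_{k,x}\|^2,\qquad L_k=t^{-1/2}\int g(\Pi_k^2+\Psi_k^2),\qquad S_k=\sum_{j<k}(D_j+L_j),$$
$$\mathsf E=\sum_{k\le8}\|Y_k\|^2+t^{1/4}D_8,\qquad \mathsf D=S_9+t^{1/4}\|(\Psi_8,H_8)_{xx}\|^2 .$$
Since $Y(t_0)=-Y^1(t_0)$, we have $\mathsf E(t_0)\le C\log t_0$. Also
$$\|\partial_x^jY\|_\infty\le Ct^{-1/4-j/2}\sqrt{\mathsf E}\qquad(j\le7). \tag{3.5}$$
We make the bootstrap assumption $\mathsf E\le t^{1/4}$. Until the end of Step 4, constants are independent of $t_0$. Linearization gives
$$\Phi_t-\Psi_x=R_1,\qquad \Psi_t+\frac{\Pi_x}\Theta-\frac{\nu\Psi_{xx}}\Theta=\frac{U\Psi_x}{c_v\Theta}+R_2,\qquad c_vH_t+\Psi_x-\kappa\Big(\frac{H_x}\Theta\Big)_x=\frac{c_vU\Pi_x}\Theta+R_3. \tag{3.6}$$
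Here $R_1$ contains only the residual (3.4). The terms $R_2,R_3$ contain the residual and
$$O(t^{-3/4}+|Y_x|)\,Y_x+O(t^{-1/2}+|Y_x|)\,(\Psi,H)_{xx}.$$
The coefficients are smooth in $Y_x$, and their explicit $x$-derivatives gain $t^{-1/2}$. By (3.5), $|Y_x|+|Y_{xx}|\le Ct^{-5/8}$. Moser's inequalities in the variable $y$ therefore give, for $k\le8$,
$$t^{k/2}\|\partial_x^kR\|\le Ct^{-5/8}\sqrt{\mathsf D}+Ct^{-5/4}. \tag{3.7}$$

Apply $t^{k/2}\partial_x^k$ to (3.6):
$$\begin{aligned}
\Phi_{k,t}-\Psi_{k,x}&=f_k^1+r_k^1,\\
\Psi_{k,t}+\Theta^{-1}\Pi_{k,x}+k(\Theta^{-1})_x\Pi_k-\nu\Theta^{-1}\Psi_{k,xx}&=\mathfrak c_k+f_k^2+r_k^2,\\
c_vH_{k,t}+\Psi_{k,x}-\kappa(H_{k,x}/\Theta)_x&=f_k^3+r_k^3 .
\end{aligned} \tag{3.8}$$
The terms $r_k^i$ obey the bound (3.7), and
$$|\mathfrak c_k|\le Ct^{-1/2}g\sum_{j<k}|\Pi_j|,\qquad \|f_k\|\le Ct^{-1/2}\sqrt{D_k+S_k},\qquad f_0=0 .$$
We may take $f_0=0$ because the two terms containing $U$ in (3.6) involve only acoustic variables. Their norm is at most $Ct^{-3/4}\sqrt{L_1}$.

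**Step 4. Energy estimates.** Let $\mathcal N$ denote $Ct^{-1/8}\mathsf D+Ct^{-9/8}(1+\mathsf E)$. Then $\|r_k^i\|\|Y_k\|\le\mathcal N$. Note also that $\|Y_k\|^2=tD_{k-1}$ for $k\ge1$.

(a) Test (3.8) with $\Theta^{-k}(\Phi_k,\Theta\Psi_k,H_k)$. The hyperbolic terms, including the one with $k(\Theta^{-1})_x$, add up to $\partial_x(\Theta^{-k}\Psi_k\Pi_k)$. For $k=0$ the diffusion terms integrate exactly, and $\int|\Theta_t|\Psi^2\le Ct^{-1/2}L_0$. Thus $\mathsf e_k=\frac12\int\Theta^{-k}(\Phi_k^2+\Theta\Psi_k^2+c_vH_k^2)$ satisfies
$$\mathsf e_k'+c\|(\Psi_k,H_k)_x\|^2\le C\sqrt{S_kS_{k+1}}+\mathcal N .$$

(b) Since $\|\Psi_{k,xx}\|\le t^{-1/8}\sqrt{\mathsf D}$, the first two equations give
$$\Big(-\int\Psi_k\Phi_{k,x}\Big)'+c\|\Phi_{k,x}\|^2\le C\|(\Psi_k,H_k)_x\|^2+\mathcal N .$$

(c) Let $\omega=\exp(-C_0\int_0^yg)$. We have $\Pi_{k,t}+\gamma\Psi_{k,x}=\gamma a(H_{k,x}/\Theta)_x$, up to the terms $f_k^i$ and $r_k^i$. The hyperbolic part of $(\int\omega\Pi_k\Psi_k)'$ is
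$$\tfrac12\int\gamma\omega_x\Psi_k^2+\big((\omega/\Theta)_x-2k\omega(\Theta^{-1})_x\big)\Pi_k^2 .$$
This is at most $-cL_k$ if $C_0$ is large. The term with $\omega_t$ is at most $Ct^{-3/4}\sqrt{L_k\mathsf E}$. Integrating the diffusion terms by parts once, we get
$$\Big(\int\omega\Pi_k\Psi_k\Big)'+cL_k\le C(D_k+S_k)+\mathcal N .$$

(d) For $k=8$, test (3.8) with $-t^{1/4}(\Phi_{8,xx},(\Theta\Psi_{8,x})_x,H_{8,xx})$, integrating by parts in the first equation. The second-order hyperbolic terms cancel. The lower-order terms of the last two equations have norm at most $Ct^{-1/4}\sqrt{\mathsf D}+Ct^{-5/4}$. Hence
$$\Big(\tfrac12t^{1/4}\int\Phi_{8,x}^2+\Theta\Psi_{8,x}^2+c_vH_{8,x}^2\Big)'+ct^{1/4}\|(\Psi_8,H_8)_{xx}\|^2\le\mathcal N .$$

Form (a) $+\,\epsilon_1$(b) $+\,\epsilon_2$(c), sum over $k$ with weights $\epsilon_3^k$, and add (d). For $\epsilon_3\ll\epsilon_2\ll\epsilon_1\ll1$ this gives a functional $\mathsf F\sim\mathsf E$ with $\mathsf F'+c\mathsf D\le\mathcal N$. For large $t_0$, Gronwall's inequality yields
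$$\sup\mathsf E+\int\mathsf D\,dt\le C\log t_0\le\tfrac12t_0^{1/4}.$$
This closes the bootstrap, and the solution is global.

**Step 5. Proof of (3.1) and (3.2).** By (3.5) and Step 2, $t^{-1/2}(\mathbf Y-Y^0)$ is $O(t^{-3/4})$ in $C^7$ as a function of $y$. Hence the rescaled Eulerian position map and its inverse differ from those of the profile by $O(t^{-3/4})$ in $C^6$. The chain rule gives (3.1).

The acceleration is $U_t+\Psi^1_{xt}+\Psi_{xt}$, where $\Psi^1$ is the second component of $Y^1$. The first term is $O(gt^{-3/2})$. The second is $O(t^{-2})$ on $|x|\le c_*t$ and $O(t^{-5/4})$ elsewhere. By (3.4)–(3.6), the third is $-(\Pi_x/\Theta)_x+O(t^{-7/4})$. So (3.2) holds with $\varpi=C(|\Pi_1|+|\Pi_2|)$.

For $k=1,2$, the equations (3.8) give
$$\big\|\partial_t(\Pi_k\Psi_k)+\tfrac12\partial_x(\gamma\Psi_k^2+\Pi_k^2/\Theta)\big\|_{L^1}\le C\mathsf D+Ct^{-3/2}.$$
Multiply by a smooth dyadic cutoff in time, and integrate over time and over $(-\infty,x)$. Since $t^{-1}\|Y_k\|^2\le\mathsf D$, we obtain $\alpha_n^2\le C\int_{2^{n-1}}^{2^{n+2}}(\mathsf D+t^{-3/2})dt$. This is summable. ∎

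**Remark 3.2.** The proof used only $\mathsf E(t_0)\le C\log t_0$, and $t_*$ is uniform for $\theta_\pm$ in a compact subset of $(0,\infty)$. For a weak wave started at time $1$, local theory shows that $\mathbf Y-Y^0$ is $O(|\theta_+-\theta_-|)$ in $H^9$ at time $t_*$. So Proposition 3.1 holds for that solution too. Sections 4–6 use nothing else about the background.

## 4. The perturbation in $\mathbb R^2$ and $\mathbb R^3$

### Equations

Put $\mathbf z=\nabla\theta$, $\mathbf w=u-a\mathbf z$ and $\mathbf W=(\mathbf w,\mathbf z)$. Then (1.1) gives
$$Dp+\gamma\operatorname{div}\mathbf w=\mathbf N_0,\qquad \rho D\theta=\Xi:=a\operatorname{div}\mathbf z-(\gamma-1)\operatorname{div}\mathbf w+\mathbf N_1, \tag{4.1}$$
$$\rho D\mathbf z=\nabla\operatorname{div}\big(a\mathbf z-(\gamma-1)\mathbf w\big)+\mathbf N,$$
where
$$\mathbf N_0=(\gamma-1)Q-\gamma(p-1)\operatorname{div}u,\qquad \mathbf N_1=(\gamma-1)\big(Q-(p-1)\operatorname{div}u\big),$$
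$$\mathbf N=\nabla\mathbf N_1-\Xi\,\nabla\log\rho-\rho\textstyle\sum_j\mathbf z_j\nabla u_j .$$

For an expression $\mathbf f$ in the solution, let $\bar f$ be its background value and put $[\mathbf f]=\mathbf f-\bar f$. Set
$$W=(w,z)=[\mathbf W],\qquad V=(q,W),\qquad Z=(V,t^{-1/2}\zeta).$$
Thus $z=\nabla\zeta$ and $\psi=w+az$. With $(\operatorname{curl}w)_{ij}=\partial_jw_i-\partial_iw_j$, we have
$$\begin{aligned}
Dq+\gamma\operatorname{div}w&=F_0,\\
\rho Dw+\nabla q-\mu\operatorname{div}\operatorname{curl}w-\nabla\operatorname{div}(b_{11}w+b_{12}z)&=F_1,\\
\rho Dz-\nabla\operatorname{div}(b_{21}w+b_{22}z)&=F_2 .
\end{aligned} \tag{4.2}$$
The constants are $b_{11}=\nu+(\gamma-1)a$, $b_{12}=a(\nu-a)$, $b_{21}=1-\gamma$ and $b_{22}=a$. The sources are
$$F_0=[\mathbf N_0]-\psi_1\partial_1\bar p,\qquad F=(F_1,F_2)=(-a[\mathbf N],[\mathbf N])-\rho\psi_1\partial_1\bar W-\phi\bar D\bar W .$$
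We have $\det(b_{ij})=\gamma a\nu>0$. Put $\lambda=(b_{11}b_{22}+\gamma a\nu)/b_{21}^2$. Then $b_{12}+\lambda b_{21}=2b_{11}b_{22}/b_{21}$, and so
$$b_{11}\xi_1^2+(b_{12}+\lambda b_{21})\xi_1\xi_2+\lambda b_{22}\xi_2^2\ge c|\xi|^2 . \tag{4.3}$$

By (3.1) and the background equations, for $j\le4$ and $i\le2$,
$$|\partial_1^j(\bar p-1,\bar w)|\le Ct^{-3/4-j/2},\qquad |\partial_1^j\bar z|\le C\beta t^{-(j+1)/2},$$
$$|\bar D\bar z|\le C\beta t^{-3/2},\qquad |\partial_1^i\bar D\bar W|\le Ct^{-5/4-i/2}. \tag{4.4}$$

### Norms

Fix a large $T=2^{n_0}\ge2t_0$. Define
$$\mathcal E=\|Z\|^2+t\|\nabla Z\|_{H^2}^2,\qquad \mathcal L=\ell(q)+\ell(w)+t^{-1}\|z\|^2+t^{-2}\|\zeta\|^2,$$
$$\mathcal D=\mathcal L+\|\nabla Z\|^2+t\|\nabla^2Z\|_{H^1}^2+t\|\nabla^4W\|^2,$$
$$E_0=T\mathcal E(T),\qquad X^2=E_0+\sup_{[T,T^*]}\mathcal E+\int_T^{T^*}\mathcal D\,dt,\qquad \delta=X+T^{-1/12}+\Big(\sum_{n\ge n_0}\alpha_n^2\Big)^{1/2}.$$
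We assume that $\delta$ is small and show that $X^2$ is controlled. Put
$$\Lambda=\Big(\int\mathcal L\,dt\Big)^{1/2}+\delta X,\qquad \Lambda_1=\Lambda+\|\nabla V\|_* .$$
Both are at most $CX$. Interpolation gives
$$\|\zeta\|_\infty\le C\|\zeta\|^{1-d/4}\|\nabla^2\zeta\|^{d/4}\le CXt^{-(d-2)/4}. \tag{4.5}$$
Also $\|q\|_\infty\le CX$, so $\rho$ and $\theta$ stay between positive constants.

### Products

Let $\mathcal P$ be the class of functions $f$ with $|f|\le C(|Z|+|\nabla Z|)$ and
$$\sup\sqrt t\,\|\nabla f\|_{H^1}+\|\nabla f\|_*+\|\sqrt t\,\nabla^2f\|_*\le CX .$$
It contains the components of $Z$ and $\nabla Z$.

**Lemma 4.1.** *Let $f,f_1,f_2,f_3\in\mathcal P$.*

*(a) $\|f\|\le CX$, $\ \|f\|_\infty\le CXt^{-1/3}$ and $\|\beta t^{-1/2}f\|_*\le C\Lambda$. Also $\sqrt t\,\|\nabla^if_1\nabla^kf_2\|\le CX^2$ for $i+k\le2$.*

*(b) The functions $t^{-3/4}f$, $\ f_1f_2$, $\ \sqrt t\,f_1f_2f_3$ and $\sqrt t\,\nabla^if_1\nabla^kf_2$ $(1\le i+k\le2)$ are negligible.*

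*(c) $\mathcal P$ is closed under products. It is closed under multiplication by smooth functions of $(p,\theta,\bar p,\bar\theta)$, and by functions $b(t,x_1)$ with $|\partial_1^jb|\le C\beta t^{-j/2}$ for $j\le2$.*

*Proof.* For $d=2,3$ we have
$$\|f\|_4^2\le C\|f\|_{H^1}\|\nabla f\|,\qquad \|f\|_6^3\le C\|f\|_{H^1}\|\nabla f\|^2,\qquad \|f\|_\infty\le C\|f\|_{W^{1,6}} .$$
In particular $f$ and $\sqrt t\,\nabla f$ have space-time $L^4$ norm at most $CX$. Parts (a) and (b) follow from Hölder's inequality and $\ell(Z)\le\mathcal L$. A smooth function $\mathfrak c$ of $(p,\theta,\bar p,\bar\theta)$ satisfies
$$|\nabla\mathfrak c|\le C(\beta t^{-1/2}+|Z|+|\nabla Z|),\qquad |\nabla^2\mathfrak c|\le C(\beta t^{-1}+|Z|^2+|\nabla Z|+|\nabla^2Z|).$$
So (c) follows from (a), (b) and Leibniz' rule. ∎

Call $\mathbf f$ **admissible** if $[\mathbf f]\in\mathcal P$ and $|\partial_1^j\bar f|\le C\beta t^{-(j+1)/2}$ for $j\le2$. Then $\|\mathbf f\|_\infty\le Ct^{-1/3}$. The expressions $p-1$, $\mathbf W$, $\nabla p$ and $\nabla\mathbf W$ are admissible. By (c), so are products of admissible expressions.

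Admissibility is also preserved under multiplication by a smooth $\mathfrak c(p,\theta)$. Indeed $t^{-1/2}[\mathfrak c]\in\mathcal P$ and $[\mathfrak c\mathbf f]=\mathfrak c[\mathbf f]+(t^{-1/2}[\mathfrak c])(\sqrt t\,\bar f)$. In particular $u,\nabla u,\rho u,\nabla\rho,\nabla\rho^{-1}$ and $\Xi$ are admissible, and $t^{-1/2}\phi,\nabla\phi\in\mathcal P$.

For admissible $\mathbf f$ we have
$$\|\sqrt t\,\nabla^i\mathbf f\,\nabla^kV\|_*\le C\Lambda_1\qquad(i\le2,\ \ 1\le i+k\le3). \tag{4.6}$$
The part with $[\mathbf f]$ is negligible by (b), applied with $f_2=V$ or $\nabla V$. The part with $\bar f$ is bounded by $C\beta t^{-i/2}|\nabla^kV|$. This is negligible unless $i+k=1$, and in that case its norm is at most $C\Lambda_1$.

### The sources

**Lemma 4.2.** *We have $|\phi\bar D\bar W|\le C\beta t^{-1}|Z|+B$, where $\int\|B\|dt+\|\sqrt t\,B\|_*\le C\delta X$.*

*Proof.* By (3.2), (4.4) and $|\phi|\le C\sqrt t|Z|$, we can take $B=C(t^{-1}\varpi+t^{-5/4}\mathbf 1_{|x_1|\ge c_0t})|\phi|$.

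*First part.* Let $I_n=[2^n,2^{n+1}]\cap[T,T^*]$. Let $\phi_n$ be the supremum of $|\phi|$ over $I_n$ along a background particle path, viewed as a function of the mass label and the transverse variables. The Sobolev inequality in time gives
$$2^{-n}\|\phi_n\|^2\le C\int_{I_n}\big(t^{-2}\|\phi\|^2+\|\bar D\phi\|^2\big)dt .$$
For the last, possibly short, interval one adds $C2^{-n}\|\phi(2^n)\|^2\le CX^2$. Since $\bar D\phi=-\phi\,\partial_1\bar u-\operatorname{div}(\rho\psi)$ and $\rho\psi\in\mathcal P$, we get $\sum2^{-n}\|\phi_n\|^2\le CX^2$. Both norms of $t^{-1}\varpi\phi$ over $I_n$ are at most $C\alpha_n2^{-n/2}\|\phi_n\|$. Now sum by Cauchy–Schwarz.

*Second part.* Let $\chi$ be a smooth nondecreasing function of $|x_1|/t$, equal to $0$ below $c_0/2$ and to $1$ above $c_0$. The entropy $\mathbf s=\log\theta-c_p^{-1}\log p$ satisfies $\rho D\mathbf s=(a\Delta\theta+Q/c_p)/\theta$. On the support of $\chi$ all background derivatives are $O(t^{-5/4})$. So there $\varsigma=[\mathbf s]$ satisfies
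$$\rho D\varsigma=\frac a\theta\operatorname{div}z+O\big(|\nabla\psi|^2+t^{-5/4}(|Z|+|\nabla Z|)\big),\qquad \nabla\varsigma=\frac z\theta+O\big(|\nabla q|+t^{-3/4}|Z|\big).$$
Test with $\chi^2\varsigma$. Use $\chi_t\le0$, $|\nabla\chi|\le C/t$, $\|u\|_\infty\le Ct^{-1/3}$, $\|\varsigma\|\le CX\sqrt t$ and $\|\varsigma\|_\infty\le CX$. We obtain
$$\frac d{dt}\int\rho\chi^2\varsigma^2+c\|\chi z\|^2\le C\mathcal D+Ct^{-3/2}X^2+Ct^{-5/6}X\|\chi\varsigma\| .$$
Since $\|\varsigma(T)\|^2\le CE_0$, this gives $\|\chi\varsigma\|\le CXt^{1/6}$. As $|\phi|\le C(|\varsigma|+|q|)$, both norms of $t^{-5/4}\chi\phi$ are at most $CT^{-1/12}X$. ∎

**Lemma 4.3.** *We have*
$$\sum_{j\le3}\|\sqrt t\,\nabla^jF_0\|_*+\sum_{j\le2}\|\sqrt t\,\nabla^jF\|_*\le C\Lambda_1, \tag{4.7}$$
$$\int_T^{T^*}\Big(\Big|\int qF_0\Big|+\Big|\int w\cdot F_1\Big|+\Big|\int z\cdot F_2\Big|\Big)dt\le CX\Lambda . \tag{4.8}$$

*Proof.* Each of $\mathbf N_0$, $\mathbf N_1$ and $\mathbf N-\nabla\mathbf N_1$ is a sum of terms $\mathbf f\nabla\mathbf W$ with $\mathbf f$ admissible. So $F_0$ and $F$ consist of four kinds of terms:

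1. $\mathbf f\nabla W$, with $\mathbf f$ admissible;
2. $f\,\partial_1(\bar p,\bar W)$, with $f\in\mathcal P$;
3. $\nabla[\mathbf N_1]$, in $F$ only;
4. $\phi\bar D\bar W$, in $F$ only.

Consider derivatives of order at most two. The first kind is bounded by (4.6), and the second by Lemma 4.1 and (4.4). The fourth is bounded by Lemma 4.2 when $j=0$. For $j=1,2$, (4.4) bounds $\sqrt t\,\nabla^j(\phi\bar D\bar W)$ by $C(t^{-3/4}|f|+t^{-1/4}|\nabla f|+t^{-1/4}|\nabla^2f|)$ with $f=t^{-1/2}\phi$. This is negligible.

There remain $\sqrt t\,\nabla^3[\mathbf N_0]$, $\sqrt t\,\nabla^3[\mathbf N_1]$ and $\sqrt t\,\nabla^3(\psi_1\partial_1\bar p)$. Their linear parts are negligible by (4.4). The quadratic parts come from $q\nabla W$ and $\nabla W\nabla W$. They are negligible by Moser's inequality
$$\|\nabla^3(f_1f_2)\|\le C\|f_1\|_\infty\|\nabla^3f_2\|+C\|f_2\|_\infty\|\nabla^3f_1\|.$$
This proves (4.7).

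For (4.8), use $\|\mathbf fV\|_*\le C\Lambda$ for the first kind. For the second and fourth, use $\iint\beta t^{-1}|f||V|\le CX\Lambda$ and Lemma 4.2. For the third, integrate by parts. The function $[\mathbf N_1]$ is negligible, because $\|\sqrt t\,[\mathbf N_1]\|_*\le CX$. ∎

## 5. Local energy decay

This section replaces the smallness of the strength.

**Proposition 5.1.** *The numbers $\int\mathcal L\,dt$ and $\sup t^{-1}\|\zeta\|^2$ are controlled. Moreover $\|\zeta_t\|_*\le CX$.*

### Step 1. Splitting the momentum

Put
$$M=[\rho u-a\nabla\log\theta]=[\rho\mathbf w+a(p-1)\mathbf z/\theta].$$
Then $\|M\|\le C\|Z\|$. Write $M=\tilde\rho(w+r)$, so that
$$\tilde\rho r=(\rho-\tilde\rho)w+\phi\bar w+aq\,\mathbf z/\theta+a(\bar p-1)[\mathbf z/\theta].$$
We have $\|\rho-\tilde\rho\|_\infty\le C\delta$. By Lemma 4.1, (3.1) and (4.4), *both $t^{-1/2}r$ and $\nabla r$ are negligible.*

The momentum equation in conservation form gives
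$$M_t+\nabla q=\operatorname{div}(\mu\operatorname{curl}w-G)+\nabla\sigma, \tag{5.1}$$
$$G=[\rho u\otimes u],\qquad \sigma=\nu\operatorname{div}\psi-a[\Xi/p-u\cdot\mathbf z/\theta].$$
The entries of $G$ and $\sigma$ are linear combinations of $\nabla W$ and of terms $[\mathbf f_1\mathbf f_2]$ with $\mathbf f_1,\mathbf f_2$ admissible. Hence Lemma 4.1 gives
$$\|\sqrt t\,(M_t+\nabla q)\|_*\le CX. \tag{5.2}$$

Decompose orthogonally in $L^2(\tilde\rho\,dx)$:
$$w+r=v+s,\qquad \operatorname{div}v=0,\qquad \operatorname{curl}(\tilde\rho s)=0 .$$
Then $\|v\|+\|s\|\le C\|Z\|$. Since $\operatorname{div}s=\operatorname{div}(w+r)$ and $|\operatorname{curl}s|\le C|\partial_1\tilde\rho||s|$, we have
$$\|\nabla s\|\le C\|\nabla(w+r)\|+C\sqrt{\ell(s)}. \tag{5.3}$$

### Step 2. Sound leaves the layer

The map $M\mapsto\tilde\rho s$ is bounded on $L^2$ and fixes gradients. Apply it to $M_t-\tilde\rho_tv=\tilde\rho v_t+(\tilde\rho s)_t$. Together with (4.2), this gives
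$$q_t+\gamma\operatorname{div}s=\gamma\operatorname{div}r+E_1,\qquad (\tilde\rho s)_t+\nabla q=E_2 .$$
Here $E_1=F_0-u\cdot\nabla q$ and $\|E_2\|\le C\|M_t+\nabla q\|+CX/t$. By (4.6), (4.7) and (5.2),
$$\int t^{-1/2}(\|E_1\|+\|E_2\|)\,dt\le CT^{-1/2}X .$$

Because $\tilde\rho s$ is curl-free, $\nabla(\tilde\rho s_1)=\partial_1(\tilde\rho s)$. Integrating by parts, we find the key identity
$$-\int\tilde\rho^{1/2}\big(q\,\partial_1q+\gamma\tilde\rho s_1\operatorname{div}s\big)=\int\tilde\rho^{1/2}\,\partial_1\tilde\rho\,\Big(\frac{q^2}{4\tilde\rho}+\frac\gamma2s_1^2+\frac\gamma4|s|^2\Big). \tag{5.4}$$
The right side has a fixed sign, since $\varrho'$ never vanishes.

The functional $t^{-1/2}\int\tilde\rho^{3/2}qs_1$ is $O(T^{-1/2}X^2)$. Its time derivative is $t^{-1/2}$ times (5.4), plus
$$O\big(t^{-3/2}X^2+t^{-1/2}X\|(E_1,E_2)\|\big)-\gamma\int t^{-1/2}r\cdot\nabla(\tilde\rho^{3/2}s_1).$$
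Put $\Sigma=\int(\ell(q)+\ell(s))dt$. Integrating in time and using (5.3), we get
$$\iint t^{-1}|\varrho'(y)|(q^2+|s|^2)\le C\delta X(X+\sqrt\Sigma).$$
Lemma 2.2(i) and (5.3) now give
$$\Sigma\le C\eta(X^2+\Sigma)+C_\eta\delta X(X+\sqrt\Sigma)$$
for every $\eta>0$. *Hence $\Sigma$ is controlled.*

### Step 3. A closed system for the slow variables

Put $h=\tilde\rho\zeta-q/c_p$. Write $\equiv$ for equality up to a controlled function. By Steps 1 and 2, we may replace $w$ by $v$ whenever it is multiplied by a function of size $O(gt^{-1/2})$. Also $\operatorname{curl}w\equiv\operatorname{curl}v$.

We have
$$G=\rho\psi\otimes\psi+\rho\bar u(\psi\otimes e_1+e_1\otimes\psi)+\phi\bar u^2e_1\otimes e_1 .$$
Here $\rho\bar u-\tilde\rho\tilde u=O(|Z|+t^{-3/4})$ and $\phi=-\tilde\rho h+O(|q|+\delta|\zeta|)$. Also $t^{-1/2}z\equiv t^{-1/2}\nabla(\tilde\theta h)$. Therefore
$$G\equiv\tilde\rho\tilde u(v\otimes e_1+e_1\otimes v)+\mathcal Ah,$$
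$$\mathcal Ah=a\tilde\rho\tilde u\big(\nabla(\tilde\theta h)\otimes e_1+e_1\otimes\nabla(\tilde\theta h)\big)-\tilde\rho\tilde u^2h\,e_1\otimes e_1 .$$
Note that $|\mathcal Ah|\le C(t^{-1/2}|\nabla h|+t^{-1}|h|)$.

Next, (4.1) reads $\theta_t+\mathbf w\cdot\mathbf z+a|\mathbf z|^2=\Xi/\rho$. We have $\bar\Xi=a\,\partial_1^2\tilde\theta+O(t^{-5/4})$, and $[\mathbf N_1]$ and $F_0$ are negligible. Lemma 4.1 gives
$$[\mathbf w\cdot\mathbf z]\equiv v_1\partial_1\tilde\theta,\qquad [|\mathbf z|^2]\equiv2\,\partial_1\tilde\theta\,\partial_1\zeta,\qquad \gamma\operatorname{div}w\equiv-q_t,$$
$$[\Xi/\rho]\equiv\tilde\theta\big(a\Delta\zeta-(\gamma-1)\operatorname{div}w\big)+a\zeta\,\partial_1^2\tilde\theta .$$
These relations show that $\|\zeta_t\|_*\le CX$.

Let $\mathcal T=\partial_t-a(\tilde\theta\Delta-2\,\partial_1\tilde\theta\,\partial_1+\partial_1^2\tilde\theta)$. Then
$$\mathcal T\zeta\equiv-v_1\partial_1\tilde\theta+\tilde\theta q_t/c_p,\qquad \mathcal T(\tilde\theta q)\equiv\tilde\theta q_t .$$
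The profile equation $\tilde\theta_t=a\tilde\theta\,\partial_1^2\tilde\theta-a(\partial_1\tilde\theta)^2$ gives the identity $\tilde\rho^2\mathcal T(\tilde\theta h)=(\tilde\rho h)_t-a\Delta h$. Combining these facts with (5.1), we obtain
$$\begin{aligned}
\tilde\rho(v_t+\tilde u\,\partial_1v)+\partial_1(\tilde\rho\tilde u)\,v_1e_1-\mu\Delta v+\nabla\pi&=\operatorname{div}(\mathcal R-\mathcal Ah),\qquad \operatorname{div}v=0,\\
(\tilde\rho h)_t-a\Delta h&=v_1\partial_1\tilde\rho+S,
\end{aligned} \tag{5.5}$$
where $\pi$ is a scalar and *$\mathcal R$ and $S$ are controlled.*

### Step 4. Estimates at fixed transverse frequency

The coefficients of (5.5) depend only on $(t,x_1)$. Take the Fourier transform in $(x_2,\dots,x_d)$, with frequency $k$. In this step norms are in $x_1$, and $\nabla=(\partial_1,ik)$.

Let $f=h/N$, where $N$ is given by Lemma 2.1 for $F=\varrho$. Put $\mathcal H=t^{-2}\|\hat f\|^2+t^{-1}\|\nabla\hat f\|^2$. By (2.1) and Young's inequality,
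$$\frac d{dt}\Big(t^{-1}\int\tilde\rho N|\hat f|^2\Big)+c\mathcal H\le C\ell(\hat v_1)+C\|\hat S\|^2 .$$
Testing the first equation of (5.5) with $\hat v$ gives
$$\frac d{dt}\int\tilde\rho|\hat v|^2+\mu\|\nabla\hat v\|^2\le C\ell(\hat v_1)+C\mathcal H+C\|\hat{\mathcal R}\|^2 .$$
Incompressibility gives $|\partial_1\hat v_1|\le|k||\hat v|$. Hence
$$\ell(\hat v_1)\le Ct^{-1/2}\|\hat v_1\|\|\partial_1\hat v_1\|\le C|k|t^{-1/2}\|\hat v\|^2 .$$

Add a large multiple of the first inequality to the second. We obtain a functional $\mathcal F\sim\|\hat v\|^2+t^{-1}\|\hat h\|^2$ with
$$\mathcal F'+2c\big(\|\nabla\hat v\|^2+\mathcal H+\ell(\hat v_1)\big)\le C_1|k|t^{-1/2}\|\hat v\|^2+C\|(\hat{\mathcal R},\hat S)\|^2 .$$
When $|k|\sqrt t\ge C_1/c$, the first term on the right is absorbed by $c\|\nabla\hat v\|^2$. Over the remaining times,
$$\int_{|k|\sqrt t\le C_1/c}|k|t^{-1/2}dt\le2C_1/c .$$
So Gronwall's inequality applies with a constant independent of $k$.

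Now integrate in $k$. It follows that $\sup(\|v\|^2+t^{-1}\|h\|^2)$ and $\int\ell(v_1)dt$ are controlled. So are the functions $\nabla v$, $t^{-1}h$ and $t^{-1/2}\nabla h$.

### Step 5. The tangential velocity

By Step 4, the first equation of (5.5) has the form
$$\tilde\rho v_t+\nabla\pi=\operatorname{div}H_1+t^{-1/2}H_2$$
with $H_1,H_2$ controlled. Write $gv$ as $\tilde\rho\varphi$ plus a gradient, with $\operatorname{div}\varphi=0$. Then $t^{-1/2}\|\varphi\|\le C\sqrt{\ell(v)}$. Taking the curl gives $\|\nabla\varphi\|\le C\|\nabla v\|+C\sqrt{\ell(v)}$.

Since $v_t$ is divergence-free, $\int v_t\cdot gv=\int\tilde\rho v_t\cdot\varphi$. Lemma 2.2(ii) therefore gives
$$\tfrac14\ell(v)\le\frac d{dt}\int g|v|^2+\|\nabla v\|^2+C\|(H_1,H_2)\|\big(\|\nabla v\|+\sqrt{\ell(v)}\big).$$
So $\int\ell(v)dt$ is controlled. Finally, $w=v+s-r$ and $\zeta=\tilde\theta(h+q/c_p)$. This proves Proposition 5.1. ∎

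## 6. Energy estimates and proof of Theorem 1

By Proposition 5.1, $\Lambda^2$ is controlled.

**Step 1. Order zero.** Test (4.2) with $(q/\gamma,w,\lambda z)$. The terms $q\operatorname{div}w$ and $w\cdot\nabla q$ cancel after integration. By (4.3) and $\operatorname{curl}z=0$, the dissipation dominates $c\|\nabla W\|^2$. The sources are bounded by (4.8), and $\iint|q\,u\cdot\nabla q|\le CX\Lambda$. Hence $\sup\|V\|^2$ and $\nabla W$ are controlled.

The functions $w_t+\rho^{-1}\nabla q$ and $q_t+\gamma\operatorname{div}w$ are negligible, by (4.2), (4.6) and (4.7). Integrate the identity
$$\frac d{dt}\int w\cdot\nabla q+\int\rho^{-1}|\nabla q|^2=\int(w_t+\rho^{-1}\nabla q)\cdot\nabla q-\int q_t\operatorname{div}w . \tag{6.1}$$
The boundary terms are $O(T^{-1/2}X^2)$, so $\nabla q$ is controlled. *Thus $\Lambda_1^2$ is controlled, and so is every function in (4.6) and (4.7).*

**Step 2. Differentiated equations.** Let $|\alpha|\le2$ and $(q',w',z')=\partial^\alpha V$. Divide the last two equations of (4.2) by $\rho$, apply $\partial^\alpha$ to the system, and multiply back by $\rho$. Then $(q',w',z')$ solves (4.2) with new sources $F_0'$ and $F'=(F_1',F_2')$.

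The commutators in $F'$, $F_0'$ and $\nabla F_0'$ are covered by (4.6), with $\mathbf f=\nabla u$ or $\mathbf f=\nabla\rho^{-1}$. Multiplication by $\rho^{-1}$ is bounded on $H^2$. Hence $\sqrt t\,F'$, $\sqrt t\,F_0'$ and $\sqrt t\,\nabla F_0'$ are controlled. So are $\sqrt t\,u\cdot\nabla\partial^\alpha V$ and $\nabla\partial^\alpha V$.

**Step 3. The curl.** The quantity $\Omega=\operatorname{curl}(\rho w')$ satisfies
$$\Omega_t-\mu\Delta\operatorname{curl}w'=\operatorname{curl}\big(F_1'-\operatorname{div}(w'\otimes\rho u)\big).$$
By (4.6), $\sqrt t\operatorname{div}(w'\otimes\rho u)$ and $\sqrt t\,(\nabla\Omega-\rho\nabla\operatorname{curl}w')$ are controlled. By Lemma 4.1 and Step 2, $\Omega$ is controlled. Testing with $t\Omega$ shows that $\sup t\|\Omega\|^2$ and $\sqrt t\,\nabla\operatorname{curl}w'$ are controlled.

Since $\sqrt t\,\|\nabla\rho\otimes w'\|\le C\|w'\|+CX^2$, the number $\sup t\|\operatorname{curl}w'\|^2$ is controlled too.

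**Step 4. The divergence.** Test the second and third equations with $-t\rho^{-1}\nabla\operatorname{div}w'$ and $-\lambda t\rho^{-1}\nabla\operatorname{div}z'$. Test the gradient of the first with $t\nabla q'/(\gamma\rho)$. The two terms $t\rho^{-1}\nabla q'\cdot\nabla\operatorname{div}w'$ cancel. By (4.3) we obtain an inequality for
$$\frac d{dt}\,\frac t2\int\Big(\frac{|\nabla q'|^2}{\gamma\rho}+|\operatorname{div}w'|^2+\lambda|\operatorname{div}z'|^2\Big)+ct\|\nabla\operatorname{div}(w',z')\|^2 .$$
The terms on its right side have controlled time integrals, for the following reasons.

* The terms with $F'$, $u\cdot\nabla(w',z')$ and $\operatorname{div}\operatorname{curl}w'$, and the derivative of the weight $t$, are covered by Steps 2 and 3.
* Consider $t\int\rho^{-1}\nabla F_0'\cdot\nabla q'$. If $\alpha\ne0$, use $\|\sqrt t\,\nabla q'\|_*\le X$. If $\alpha=0$, integrate by parts and use $\|\sqrt t\operatorname{div}(\rho^{-1}\nabla q)\|_*\le CX$.
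* Consider $t\int|\nabla u||\nabla q'|^2$. If $\alpha\ne0$, use $\|\nabla u\|_\infty\le C\delta$. If $\alpha=0$, use $|\partial_1\bar u|\le C/t$ and the space-time $L^4$ bound on $\sqrt t\,\nabla V$.

Together with Step 3, this shows that $\sup t\|\nabla V\|_{H^2}^2$ and $\int t\|\nabla^2W\|_{H^2}^2dt$ are controlled.

**Step 5. The pressure.** For $1\le|\alpha|\le2$, write (6.1) for $(q',w')$, multiply by $t$ and integrate. By Steps 2–4, the boundary terms and the terms on the right are controlled. Hence $\int t\|\nabla^2q\|_{H^1}^2dt$ is controlled.

**Conclusion.** Derivatives of $t^{-1/2}\zeta$ are expressed through $z$. So $X^2$ is controlled, and there is $\delta_0>0$ such that $\delta\le\delta_0$ implies $X^2\le CE_0$.

Fix $T$ so large that $\delta-X\le\delta_0/2$. By local theory, for small $\varepsilon$ the solution exists on $[t_0,T]$ with size $O(\varepsilon)$, so $E_0\le C_T\varepsilon^2$. Since $X$ is continuous in $T^*$, a continuity argument gives $X\le C\varepsilon$ as long as the solution exists. This bounds the $H^3$ norm on finite intervals. Hence the solution is global and (1.2) holds.

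Both $t^{-1}\zeta$ and $\zeta_t$ are square integrable on $[T,\infty)\times\mathbb R^d$. So $t^{-1}\|\zeta\|^2$ has an integrable derivative and is integrable against $dt/t$. It therefore tends to $0$. By (4.5), $t^{(d-2)/4}\|\zeta\|_\infty$ is at most $C\varepsilon$ and tends to $0$.

Also $\|(q,\psi)\|_\infty\le C\varepsilon t^{-1/3}$ and $|\phi|\le C(|q|+|\zeta|)$. For $d=3$, the inequality $\|f\|_\infty^2\le C\|\nabla f\|\|\nabla^2f\|$ gives the rate $t^{-1/2}$ for $(q,\psi)$. This proves Theorem 1. ∎

## 7. Proof of Theorem 2

Here $x$ is the mass coordinate. Write $\mathsf U=(\phi,\psi,\zeta)$ and $q=p-1=(\zeta-\phi)/v$. Take $T=t_0$ and set
$$E_0=\|\mathsf U(t_0)\|_{H^1}^2+t_0^{-1/2},\qquad \mathcal D=\ell(\mathsf U)+\|\mathsf U_x\|^2+\|(\psi,\zeta)_{xx}\|^2,$$
$$X^2=E_0+\sup\|\mathsf U\|_{H^1}^2+\int\mathcal D\,dt,\qquad \delta=X .$$
Put $J=\theta_x/v-\Theta_x/\Theta$ and $K=u_x/v-U_x/\Theta$. Then $\|(J,K,q_x)\|\le C\sqrt{\mathcal D}$. The equations are
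$$\phi_t=\psi_x,\qquad \psi_t+q_x=\nu K_x+O(gt^{-3/2}),\qquad c_v\zeta_t+p\psi_x+qU_x=\kappa J_x+\nu u_x^2/v, \tag{7.1}$$
and they imply
$$vq_t+\gamma p\psi_x=\gamma aJ_x-\gamma qU_x+(\gamma-1)\nu u_x^2/v .$$

**Step 1. Sound.** Let $\omega$ be the weight from §3, Step 4(c). Replace $p/v$ by $1/\Theta$ in the last equation, and integrate the diffusion terms by parts. This gives
$$\frac d{dt}\Big(t^{-1/2}\int\omega q\psi\Big)+c\big(\ell(q)+\ell(\psi)\big)\le Ct^{-3/2}X+Ct^{-1/2}\mathcal D+Ct^{-1/2}\int|\mathsf U|^2|\psi_x| .$$
The last term is at most $Ct^{-1/2}X^{3/2}\mathcal D^{3/4}$. Since $t_0^{-1/2}\le X^2$, Hölder's inequality gives $\int(\ell(q)+\ell(\psi))dt\le CX^3$.

**Step 2. First derivatives.** By Step 1, $q\Theta_x$ is controlled. The products $|\mathsf U||\mathsf U_x|$, $|\mathsf U||(\psi,\zeta)_{xx}|$ and $|\mathsf U_x||(\psi,\zeta)_x|$ are negligible. So, up to controlled functions, $K_x\equiv\psi_{xx}/\Theta$, $J_x\equiv\zeta_{xx}/\Theta$ and
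$$\psi_t+(\zeta-\phi)_x/\Theta\equiv\nu\psi_{xx}/\Theta,\qquad c_v\zeta_t+\psi_x\equiv\kappa\zeta_{xx}/\Theta . \tag{7.2}$$
Test these with $-(\Theta\psi_x)_x$ and $-\zeta_{xx}$, and test $\phi_{xt}=\psi_{xx}$ with $\phi_x$. The hyperbolic terms cancel up to $O(t^{-1/2}\mathcal D)$. Hence $\sup\|\mathsf U_x\|^2$, $\psi_{xx}$ and $\zeta_{xx}$ are controlled.

**Step 3. Entropy.** Put $\vartheta=\log(\theta/\Theta)$ and $h=\vartheta-c_p^{-1}\log p$. The entropy equation reads
$$\Theta h_t=ae^{-\vartheta}J_x+\Theta_t(e^{-\vartheta}-1)+O(u_x^2).$$
So $h_t$ is controlled, and $(\Theta h)_t-ah_{xx}=S$ with
$$S=a(e^{-\vartheta}J_x-h_{xx})+O\big(t^{-1}g(|q|+|\mathsf U|^2)+u_x^2\big).$$
Since $J=p\vartheta_x+q\Theta_x/\Theta$, Steps 1 and 2 give $J-h_x\equiv q_x/c_p\equiv-\psi_t/c_p$.

Let $\varphi=b(y)h$, where $b$ is bounded and $|b'|\le C\sqrt g$. Then $\|\varphi_x\|_*\le CX$, and $\varphi_t$ and $\sup\|\varphi_x\|^2$ are controlled. Up to controlled numbers, on any interval $[t_0,t]$,
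$$\iint S\varphi=\frac a{c_p}\iint\psi_t\varphi_x=\frac a{c_p}\Big(\int\psi\varphi_x\,dx\Big|_{t_0}^t+\iint\psi_x\varphi_t\Big).$$
This is controlled, uniformly in $t$.

Apply Lemma 2.1 with $F=\Theta$ and $f=h/N$. Taking $\varphi=f$ shows that $\sup\|f\|^2$ and $f_x$ are controlled. Taking $\varphi=gf/(\Theta N)$ in the first identity of (2.1) gives
$$\frac d{dt}\int gf^2=\int g_tf^2+2a\int f_x(N_x\varphi-N\varphi_x)+2\int S\varphi .$$
By Lemma 2.2(ii), $\int\ell(f)dt$ is controlled. Since $|\mathsf U|\le C(|q|+|\psi|+|h|)$, so is $\int\ell(\mathsf U)dt$.

**Step 4. Relative entropy.** Let $\mathsf f(z)=z-1-\log z$ and $\mathcal H=\frac12\psi^2+\Theta\,\mathsf f(v/\Theta)+c_v\Theta\,\mathsf f(\theta/\Theta)$. Then
$$\mathcal H_t+(q\psi)_x=\psi(\psi_t+q_x)+\frac\zeta\theta\Big(\kappa J_x+\frac{\nu u_x^2}v\Big)+\Theta_t\Big(\frac{c_p\zeta}\theta-q-\log\frac v\Theta-c_v\vartheta\Big).$$
The last bracket is $O(|\mathsf U|^2)$. Using (7.1) and integrating by parts, we get
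$$\frac d{dt}\int\mathcal H+c\|(\psi,\zeta)_x\|^2\le C\ell(\mathsf U)+Ct^{-5/4}X .$$
So $\sup\|\mathsf U\|^2$, $\psi_x$ and $\zeta_x$ are controlled. Testing the first equation of (7.2) with $-\phi_x$ and using $\phi_t=\psi_x$ shows that $\phi_x$ is controlled.

Thus $X^2$ is controlled. For large $t_0$ and small $\varepsilon_0$, a continuity argument gives global existence and $X^2\le CE_0$. Finally, $\|\mathsf U_x\|^2$ and its time derivative are integrable. Hence $\|\mathsf U\|_\infty^2\le2\|\mathsf U\|\|\mathsf U_x\|\to0$. ∎

## References

[A] T. Alazard, Low Mach number limit of the full Navier–Stokes equations, *Arch. Ration. Mech. Anal.* 180 (2006).

[DHLX] R.-J. Duan, F. Huang, R. Li, L. Xu, Asymptotic stability of planar entropy wave for 3-d Navier–Stokes equations in Eulerian coordinates, arXiv:2511.15498.

[G] J. Goodman, Nonlinear asymptotic stability of viscous shock profiles for conservation laws, *Arch. Ration. Mech. Anal.* 95 (1986).

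[HLM] F. Huang, J. Li, A. Matsumura, Asymptotic stability of combination of viscous contact wave with rarefaction waves for one-dimensional compressible Navier–Stokes system, *Arch. Ration. Mech. Anal.* 197 (2010).

[HLWX] F. Huang, R. Li, X. Wu, L. Xu, Nonlinear stability of planar contact waves for the 3-D compressible Navier–Stokes equations in the whole space, arXiv:2611.09485.

[HMX] F. Huang, A. Matsumura, Z. Xin, Stability of contact discontinuities for the 1-D compressible Navier–Stokes equations, *Arch. Ration. Mech. Anal.* 179 (2006).

[Ho] H. Hong, Global stability of viscous contact wave for 1-D compressible Navier–Stokes equations, *J. Differential Equations* 252 (2012).

[HW] F. Huang, T. Wang, Stability of superposition of viscous contact wave and rarefaction waves for compressible Navier–Stokes system, arXiv:1502.00211.

[HWW] F. Huang, T.-Y. Wang, Y. Wang, Diffusive wave in the low Mach limit for compressible Navier–Stokes equations, arXiv:1603.07379.

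[HXY] F. Huang, Z. Xin, T. Yang, Contact discontinuity with general perturbations for gas motions, *Adv. Math.* 219 (2008).

[K] S. Kawashima, *Systems of a hyperbolic-parabolic composite type, with applications to the equations of magnetohydrodynamics*, thesis, Kyoto University.

[LL1] J. Li, Z. Liu, Stability and optimal decay of viscous contact waves under large perturbations, arXiv:2611.11528.

[LL3] J. Li, Z. Liu, Asymptotic stability of planar viscous contact waves for the three-dimensional full compressible Navier–Stokes equations in the whole space, arXiv:2611.11530.

[LX] T.-P. Liu, Z. Xin, Pointwise decay to contact discontinuities for systems of viscous conservation laws, *Asian J. Math.* 1 (1997).

[MMP] P. Michel, S. Mischler, B. Perthame, General relative entropy inequality: an illustration on growth models, *J. Math. Pures Appl.* 84 (2005).

[MN] A. Matsumura, T. Nishida, The initial value problem for the equations of motion of viscous and heat-conductive gases, *J. Math. Kyoto Univ.* 20 (1980).

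[MNh] A. Matsumura, K. Nishihara, Global stability of the rarefaction wave of a one-dimensional model system for compressible viscous gas, *Comm. Math. Phys.* 144 (1992).

[MS] G. Métivier, S. Schochet, The incompressible limit of the non-isentropic Euler equations, *Arch. Ration. Mech. Anal.* 158 (2001).

[vDP] C. J. van Duyn, L. A. Peletier, A class of similarity solutions of the nonlinear diffusion equation, *Nonlinear Anal.* 1 (1977).

[Z] T. Zheng, Asymptotic behavior of solutions toward the strong contact discontinuity for compressible Navier–Stokes equations with Cauchy problem, arXiv:2003.02361.
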